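# Horton's Law and the Strahler Number for Binary Search Trees, Recursive Trees and Other Branching Process Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Horton–Strahler classification assigns an order to every fringe tree and divides a rooted tree into streams. For a large class of trees grown by Crump–Mode–Jagers processes, we prove Horton's law in its geometric form: the asymptotic number of streams of order $k$ per vertex is $cR^{-k}(1+O(\gamma^k))$, with $R>2$ and $\gamma<1$. The class contains binary and $m$-ary search trees, random recursive trees, and linear and sublinear preferential attachment trees. For the tree of Kingman's coalescent this proves a conjecture of Kovchegov and Zaliapin.

We also determine the Strahler number, or register function. For the tree with $n$ vertices it equals $\lfloor\log_R(n/Z)\rfloor$ with probability tending to 1, where the random variable $Z$ does not depend on $n$.

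For binary search trees we show that the number of streams of order $k=k_n$ is asymptotically normal whenever $nR^{-k}\to\infty$.

The proofs linearize the recursion for the orders and apply a contraction argument to the resulting Markov kernels.

## 1 Introduction

This paper concerns the Horton–Strahler classification [13, 22] of the fringe trees of a random tree. The *fringe tree* $T_u$ at a vertex $u$ of a rooted tree $T$ is formed by $u$ and everything below it [1].

Every leaf has *order* 1. If the largest order among the children of $u$ is $j$, then $u$ has order $j+1$ when at least two children have order $j$, and order $j$ otherwise. The *Strahler number* $S(T)$ is the order of the root. For an expression tree, it measures the number of registers needed for evaluation. Adding vertices to a tree never lowers an order.

A *stream* of order $k$ is a maximal path of vertices of order $k$, and its lowest vertex is its *source*. The number of such streams is therefore

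$$N_k(T)=\#\{u: S(T_u)\ge k\text{ and no child of }u\text{ has order}\ge k\}. \tag{1.1}$$

This is a count of the fringe trees with a given property. Holmgren and Janson [10, Corollary 1.24] proved a central limit theorem for every count of this kind in binary search trees and random recursive trees; for later developments see [9, 11, 12, 14]. Those results concern a fixed property. They do not describe $N_k$ as $k$ grows, or the largest order present.

*Horton's law*, first observed in river networks, says that $N_k$ decreases geometrically in $k$. For uniformly random binary trees it holds with ratio 4, and the Strahler number is $\log_4n+O(1)$ on average [7, 16]. Conditioned Galton–Watson trees [3] and tries [5] have also been analysed. See [18] for a survey.

Much less has been known for binary search trees. Kruszewski [19] proved the upper bound $(1+o(1))\log_3n$ for the Strahler number. Kovchegov and Zaliapin [17] studied the tree of Kingman's coalescent, which has the shape of an extended binary search tree. They proved that the limiting proportions $\nu_k$ of streams satisfy $\nu_k^{-1/k}\to R$ for some $R\in[2,4]$, and obtained $R\approx3.043827$ numerically. They conjectured that $\nu_k/\nu_{k+1}\to R$ and, more strongly, that $R^k\nu_k$ has a positive limit.

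We work with a general *Crump–Mode–Jagers process*. It starts with one individual at time 0. An individual has children at ages $\xi_1\le\xi_2\le\cdots$, finitely or infinitely many, and different individuals have independent copies of this sequence. Let $T(t)$ be the family tree at time $t$, and let $T_n$ be the tree at the first time it has at least $n$ vertices. We assume the following.

- **(A1)** $\xi_i=\zeta+\xi_i'$, where $\xi_i'\ge0$ and $\zeta\sim\operatorname{Exp}(\lambda)$ is independent of $(\xi_i')$.
- **(A2)** Every individual has at least two children, and $\mathbb P(\xi_2<\varepsilon)>0$ for all $\varepsilon>0$.
- **(A3)** There are $\alpha>0$ and $\theta<\alpha$ with $\mathbb E\sum_ie^{-\alpha\xi_i}=1$ and $\mathbb E\big(\sum_ie^{-\theta\xi_i}\big)^2<\infty$.

**Example 1.1.** The following trees satisfy (A1)–(A3); see [11] for the constructions.

- The *binary search tree* $\mathcal T_n$. Two children are born at independent $\operatorname{Exp}(1)$ ages.
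- The *Yule tree*. Here $\xi_1=\xi_2\sim\operatorname{Exp}(1)$. With $n+1$ leaves it is $\mathcal T_n$ with its external vertices attached, and it has the shape of Kingman's tree. Attaching the external vertices raises every order by 1, so $N_k(\mathcal T_n)$ is the number of streams of order $k+1$ in the Yule tree.
- The *random recursive tree* $\Lambda_n$. The $\xi_i$ form a Poisson process.
- The *$m$-ary search tree*, with external vertices included. All $m$ children are born together, after a sum of independent exponential times.
- *Preferential attachment trees*. A vertex with $j$ children gets another at rate $w_j$, where $w_0,w_1>0$. Condition (A3) holds for $w_j=\chi j+\rho$ with $\chi\ge0$, because $\alpha=\chi+\rho$ and the number of children at age $t$ has $L^2$-norm $O(e^{\chi t}+t)$. It holds for $w_j=o(j)$ by comparison with the linear case.

The results are collected in the rest of this section. The first is Horton's law.

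**Theorem 1.2.** *Assume (A1)–(A3). For each $k$, the ratio $N_k(T_n)/n$ converges almost surely to a constant $\nu_k$. There are $c>0$, $R>2$ and $\gamma\in(0,1)$ such that*

$$\nu_k=cR^{-k}\big(1+O(\gamma^k)\big),\qquad k\to\infty. \tag{1.2}$$

The existence of each $\nu_k$ is classical [1, 15]. The new assertion is (1.2), which for the Yule tree proves both conjectures of [17]. The same constant $R$ governs the top of the tree.

**Theorem 1.3.** *Assume (A1)–(A3). There is a random variable $Z\in(0,\infty)$, which is a function of the branching process and has a continuous distribution, such that*

$$\mathbb P\Big(S(T_n)=\big\lfloor\log_R(n/Z)\big\rfloor\Big)\to1. \tag{1.3}$$

**Remark 1.4.** In particular, $S(T_n)-\log_Rn$ is tight, and it converges in distribution along any subsequence on which the fractional part of $\log_Rn$ converges. Statement (1.3) says more. Since $Z$ can be approximated from an initial part of the process, the early growth of the tree essentially decides when each later increase of the Strahler number occurs. To our knowledge, the tightness is already new for binary search trees and random recursive trees.

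For these two trees we can also treat moments, and orders that depend on $n$.

**Theorem 1.5.** *Let $T_n$ be $\mathcal T_n$ or $\Lambda_n$. Uniformly in $n,k\ge1$,*

$$\mathbb EN_k(T_n)=n\nu_k+O(1),\qquad\operatorname{Var}N_k(T_n)=O(nR^{-k}). \tag{1.4}$$

*Moreover, there are continuous functions $\psi_1,\psi_2$ of period 1 such that*

$$\mathbb ES(T_n)=\log_Rn+\psi_1(\log_Rn)+o(1),\qquad\operatorname{Var}S(T_n)=\psi_2(\log_Rn)+o(1). \tag{1.5}$$

Thus Horton's law holds within a single tree: $N_k(T_n)/(cnR^{-k})\to1$ in probability whenever $k\to\infty$ and $\log_Rn-k\to\infty$.

**Theorem 1.6.** *Let $k=k_n\ge1$ satisfy $nR^{-k}\to\infty$. Then $\operatorname{Var}N_k(\mathcal T_n)=\Theta(nR^{-k})$ and*

$$\frac{N_k(\mathcal T_n)-\mathbb EN_k(\mathcal T_n)}{\sqrt{\operatorname{Var}N_k(\mathcal T_n)}}\xrightarrow{d}\mathcal N(0,1).$$

**Remark 1.7.** We show that the time at which order $k$ first appears behaves as a travelling wave in $k$. For Kingman's tree the underlying recursion is a form of the differential equations in [17]. Travelling waves also describe the height of binary search trees [6].

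The contraction estimate in Section 5 is that of Hairer and Mattingly [8], applied to a sequence of kernels. The property proved in Section 6 is endogeny in the sense of Aldous and Bandyopadhyay [2], and the comparison of two conditionally independent copies follows their approach.

**Problem 1.8.** We have no closed form for $R$ in any of the examples, and we do not prove the numerical value quoted above. We also do not know how far (A1) can be weakened. Do Theorems 1.2 and 1.3 hold for all split trees with absolutely continuous splits?

## 2 Representation by a recursion in continuous time

We rescale time so that $\alpha=1$. Put

$$\hat\mu(\theta)=\mathbb E\sum_ie^{-\theta\xi_i},\qquad\Xi=\sum_ie^{-\xi_i}.$$

Then $\mathbb E\Xi=1$, $\mathbb E\Xi^2<\infty$ and $\hat\mu(2)<1$. The letters $C$ and $c$ denote positive constants that may depend on the model and may change from line to line.

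### 2.1 The branching process

We use three standard consequences of (A1)–(A3); see [15, 20] and [11, Section 5].

- **(F1)** $\mathbb E|T(t)|\le Ce^t$, and $e^{-t}|T(t)|\to W\in(0,\infty)$ almost surely. Also $W=\sum_ie^{-\xi_i}W_i$, where $W_i$ is the corresponding limit for the subtree of child $i$.
- **(F2)** Let $L(t)$ count the individuals at time $t$ whose initial waiting time $\zeta$ has not expired. Then $L(t)/|T(t)|\to1/(1+\lambda)$ almost surely.
- **(F3)** For every property $P$ of trees, the proportion of fringe trees of $T(t)$ with property $P$ converges almost surely to $\int_0^\infty e^{-t}\,\mathbb P(T(t)\in P)\,dt$.

### 2.2 The recursion

Let $a=(a_i)$ and $b=(b_i)$ satisfy $0\le a_i\le b_i\le1$ and $\sum b_i<\infty$. Take independent $O_i\in\{0,1,2\}$ with $\mathbb P(O_i=2)=a_i$ and $\mathbb P(O_i\ge1)=b_i$. Let $Y$ be the indicator that some $O_i$ equals 2 or that at least two of them are nonzero. Its mean is

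$$\Psi(a,b)=1-\prod_i(1-b_i)-\sum_i(b_i-a_i)\prod_{l\ne i}(1-b_l). \tag{2.1}$$

The partial derivatives

$$\frac{\partial\Psi}{\partial a_i}=\prod_{l\ne i}(1-b_l),\qquad\frac{\partial\Psi}{\partial b_i}=\sum_{j\ne i}(b_j-a_j)\prod_{l\ne i,j}(1-b_l) \tag{2.2}$$

lie in $[0,1]$. Hence

$$|\Psi(a,b)-\Psi(a',b')|\le\sum_i\big(|a_i-a_i'|+|b_i-b_i'|\big). \tag{2.3}$$

Let $\tau_k$ be the first time that $S(T(t))\ge k$, and put $p_k(t)=\mathbb P(\tau_k\le t)$. For a function $f$, write $f(t-\xi)$ for the sequence $(f(t-\xi_i))_i$. The root has order at least $k$ exactly when one child has order at least $k$ or two children have order at least $k-1$. Therefore

$$p_k(t)=\mathbb E\,\Psi\big(p_k(t-\xi),\,p_{k-1}(t-\xi)\big),\qquad k\ge2. \tag{2.4}$$

The main theorems will be deduced from the following result.

**Theorem 2.1.** *There are $v\ge\log2$, $\gamma\in(0,1)$ and a continuous distribution function $\varphi$ with these properties.*

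*(i) For all $k$ and $x$,*

$$|p_k(kv+x)-\varphi(x)|\le C\gamma^ke^x,\qquad p_k(kv+x)\le Ce^{2x}. \tag{2.5}$$

*(ii) The sequence $\tau_k-kv$ converges in probability to a random variable $X$.*

### 2.3 An interpolation

To compare $p_k$ with $p_{k-1}$, mark each individual independently with probability $s\in[0,1]$. Compute orders by the usual rule, except that a marked vertex receives order at least 2. Define $\tau_k$ and $p_k=p_{k,s}$ using these modified orders.

The recursion (2.4) remains valid for $k\ge3$. The function $p_{k,s}$ increases with $s$. Marking every vertex raises all orders by 1, so

$$p_{k,1}=p_{k-1,0}. \tag{2.6}$$

Given $T(t)$, the event $\{\tau_k\le t\}$ depends on $|T(t)|$ marks. Its conditional probability is thus a polynomial in $s$ with derivative at most $|T(t)|$. By (F1), the derivative $\dot p_k=\partial p_k/\partial s$ exists and

$$0\le\dot p_k(t)\le Ce^t. \tag{2.7}$$

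For $k\ge3$, (A1) shows that $\tau_k$ is the sum of $\zeta$ and an independent variable. Also $p_k(t)=0$ for $t\le0$, while $p_k(t)>0$ for $t>0$ by (A2).

## 3 Tail estimates

We locate $\tau_k$ by the number $m_k=m_{k,s}$ defined by

$$e^{-m_k}=\sup_te^{-t}p_k(t). \tag{3.1}$$

In particular, $p_k(m_k+x)\le e^x$.

**Lemma 3.1.** *There is a nonincreasing function $\varepsilon_0$, with $\varepsilon_0(x)\to0$ as $x\to\infty$, such that the following bounds hold uniformly in $s$.*

*(i) $1-p_{k+1}(m_k+x)\le\varepsilon_0(x)$ for $k\ge2$.*

*(ii) $0\le m_2\le C$, and $0\le m_{k+1}-m_k\le C$ for $k\ge2$.*

*(iii) $p_k(m_k+x)\le Ce^{2x}$ for $k\ge3$.*

*Proof.* (i) The supremum in (3.1) is attained at some $t_*\le m_k$. Let $x\ge0$ and put $r=x+m_k-t_*$. Then $r\ge x$ and $p_k(t_*)=e^{x-r}$.

The $L(r)$ individuals in (F2) are leaves of $T(r)$. By the lack of memory of $\zeta$, they start independent copies of the process at time $r$. If two of these copies reach order $k$ within time $t_*$, then the root has order at least $k+1$ at time $r+t_*=m_k+x$. Hence

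$$1-p_{k+1}(m_k+x)\le\mathbb P\big(\operatorname{Bin}(L(r),e^{x-r})\le1\big).$$

By (F1) and (F2), $e^{-r}L(r)$ has a positive limit almost surely. The right side therefore tends to 0 as $x\to\infty$, uniformly in $r\ge x$.

(ii) The bound on $m_2$ follows from $p_{2,s}\ge p_{2,0}$, and $m_{k+1}\ge m_k$ because $p_{k+1}\le p_k$. If $\varepsilon_0(x_1)\le1/2$, then (i) gives $e^{-m_{k+1}}\ge e^{-m_k-x_1}/2$.

(iii) A union bound in (2.4) gives

$$p_k(t)\le\mathbb E\sum_ip_k(t-\xi_i)+e^{2(t-m_{k-1})}\,\mathbb E\Xi^2.$$

Iterate this inequality, using $p_k(t)\le e^{2t}$ and $\hat\mu(2)<1$. The result is $p_k(t)\le Ce^{2(t-m_{k-1})}$, and (ii) completes the proof. ∎

## 4 The linearized recursion

Fix a constant $C_0$ and a function $\varepsilon_0$ as in Lemma 3.1. Call a pair $(F,G)$ of distribution functions on $\mathbb R$ *admissible* if

- $G\le F$ and $G(x)=\mathbb E\,\Psi(G(x-\xi),F(x-\xi))$;
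- $F$ is the distribution function of $\zeta+U$ for some $U$ independent of $\zeta$;
- $F(x)\le C_0e^{2x}$ and $1-G(x)\le\varepsilon_0(x)$.

By Lemma 3.1, the pairs $(p_{k-1}(m_k+\cdot),\,p_k(m_k+\cdot))$ with $k\ge4$ are admissible, with the same $C_0$ and $\varepsilon_0$ for all $k$ and $s$.

If $F_U$ is the distribution function of $U$, then $F'=\lambda(F_U-F)$ and $F_U(x)\le F(x+1)/\mathbb P(\zeta\le1)$. Consequently

$$F'(x)\le\min(\lambda,Ce^{2x})\le Ce^x,\qquad e^{\lambda x}F'(x)\text{ is nondecreasing}. \tag{4.1}$$

By (A1), $G$ has the same form as $F$, so (4.1) also holds for $G$.

With the derivatives (2.2) evaluated at $a=G(x-\xi)$ and $b=F(x-\xi)$, define positive operators

$$Ah(x)=\mathbb E\sum_i\frac{\partial\Psi}{\partial a_i}h(x-\xi_i),\qquad Bh(x)=\mathbb E\sum_i\frac{\partial\Psi}{\partial b_i}h(x-\xi_i),\qquad K=\sum_{j\ge0}A^jB.$$

The values $Ah(x)$, $Bh(x)$ and $Kh(x)$ depend only on the restriction of $h$ to $(-\infty,x]$. Write $\mathbf e(x)=e^x$.

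**Lemma 4.1.** *The following statements hold uniformly over admissible pairs.*

*(i) If $|h|\le C\mathbf e$, then $Kh$ is the only solution of $H=AH+Bh$ that is $O(e^{2x})$ on each left half-line. In particular, $G'=KF'$.*

*(ii) If $0\le h\le C\mathbf e$, then $e^{\lambda x}Kh(x)$ is continuous and nondecreasing.*

*(iii) $K\mathbf e(x)\le\eta(x)e^x$, where $\eta$ is bounded and tends to 0 at $\pm\infty$.*

*(iv) For every $\theta>0$ there is a constant $\kappa$ such that $K\mathbf e\le\theta\mathbf e+\kappa G'$.*

*Proof.* For $y\le x$ we have $F(y)\le CF(x)^{1/2}e^y$. Since $\partial\Psi/\partial b_i\le\sum_jb_j$, it follows that

$$B\mathbf e(y)\le CF(x)^{1/2}e^{2y}\,\mathbb E\Xi^2,\qquad y\le x.$$

Also $A(\mathbf e^2)\le\hat\mu(2)\mathbf e^2$. Summing the series for $K$ gives

$$K\mathbf e(x)\le CF(x)^{1/2}e^{2x}. \tag{4.2}$$

(i) Existence follows from (4.2), and uniqueness from $\hat\mu(2)<1$. Differentiating the equation for $G$ gives $G'=AG'+BF'$. Differentiation under the expectation is justified by (2.3) and (4.1).

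(ii) By (A1), $Kh=AKh+Bh$ has the form $\mathbb E\,g(x-\zeta)$ with $g\ge0$. Hence $e^{\lambda x}Kh(x)=\int_{-\infty}^x\lambda e^{\lambda y}g(y)\,dy$.

(iii) The bound as $x\to-\infty$ follows from (4.2). For the other end, expand the product below to see that

$$\frac{\partial\Psi}{\partial a_i}+\frac{\partial\Psi}{\partial b_i}\le\prod_{l\ne i}\big((1-b_l)+(b_l-a_l)\big)=\prod_{l\ne i}(1-a_l).$$

The product contains a factor with $l\in\{1,2\}$, so it is at most $1\wedge\varepsilon_0(x-\xi_2)$. Put

$$\varepsilon_1(x)=\mathbb E\big[\Xi\,(1\wedge\varepsilon_0(x-\xi_2))\big],$$

which tends to 0 as $x\to\infty$ by dominated convergence. The function $g=K\mathbf e/\mathbf e$ then satisfies

$$g(x)\le\varepsilon_1(x)\Big(1+\sup_{y\le x}g(y)\Big).$$

Choose $M$ with $\varepsilon_1\le1/2$ on $[M,\infty)$. By (4.2), $g\le Ce^M$ on $(-\infty,M]$. The last inequality now shows that $g$ is uniformly bounded, and hence that $g\le C\varepsilon_1$.

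(iv) By (iii) and (4.2), there are $M$ and $c_0>0$ such that $K\mathbf e(x)\le\theta e^x$ unless $|x|\le M$ and $F(x)\ge c_0$. It suffices to bound $G'(x)$ from below at these remaining points.

Let $\varepsilon=c_0/(2\lambda)$. Then $F(x-\varepsilon)\ge c_0/2$ by (4.1). Since $\Psi\ge b_1b_2$, assumption (A2) gives

$$G(x)\ge\mathbb P(\xi_2\le\varepsilon)\,c_0^2/4=:c_1>0.$$

Choose $r$ with $C_0e^{2(M-r)}\le c_1/2$. Then (4.1) yields

$$c_1/2\le G(x)-G(x-r)\le re^{\lambda r}G'(x).\qquad∎$$

## 5 Convergence in distribution by contraction

*Proof of Theorem 2.1(i).* Fix $s$. All constants in this proof are independent of $s$. Let $K_k$ be the operator $K$ for the pair $(p_{k-1},p_k)$, written in the original time variable.

Differentiating (2.4) in $t$ and in $s$, and using Lemma 4.1(i) and (2.7), we get

$$p_k'=K_kp_{k-1}',\qquad\dot p_k=K_k\dot p_{k-1},\qquad k\ge4. \tag{5.1}$$

The density $p_k'$ is positive on $(0,\infty)$. On this half-line define

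$$\Pi_kh=\frac{K_k(hp_{k-1}')}{p_k'},\qquad D_k=\frac{\dot p_k}{p_k'},\qquad V_k(t)=\frac{e^{t-m_k}}{p_k'(t)}.$$

By (5.1), $\Pi_k$ is a Markov kernel and $D_k=\Pi_kD_{k-1}$. We show that $D_k$ becomes constant exponentially fast.

*Step 1: drift and minorization.* Lemma 4.1(iv), with $\theta$ small, and Lemma 3.1(ii) give a constant $\kappa$ such that

$$\Pi_kV_{k-1}\le\tfrac12V_k+\kappa. \tag{5.2}$$

By (4.1), $V_k\ge c$ everywhere. Moreover $V_k\le C$ at some point, because $\tau_k-m_k$ is tight.

Lemma 4.1(iii) gives $p_k'(t)\le C\eta(t-m_k)e^{t-m_k}$. Hence the set $J_k=\{V_k\le8\kappa\}$ is a compact subset of $[m_k-M,m_k+M]$ for a fixed $M$. If it is nonempty, let $t_0$ be its smallest point. On $J_k$ we have $e^{-M}/(8\kappa)\le p_k'\le\lambda$. Lemma 4.1(ii) therefore gives a constant $\delta\in(0,1)$ such that

$$\Pi_k(t,\cdot)\ge\delta\,\Pi_k(t_0,\cdot),\qquad t\in J_k. \tag{5.3}$$

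*Step 2: contraction.* Put $\beta=\delta/(2\kappa)$, and suppose that $|h|\le1+\beta V_{k-1}$. For two points $t,t'$ write $\Sigma=V_k(t)+V_k(t')$.

If $\Sigma\ge8\kappa$, then (5.2) gives

$$|\Pi_kh(t)-\Pi_kh(t')|\le2+\tfrac12\beta\Sigma+2\beta\kappa\le2+\tfrac34\beta\Sigma.$$

If $\Sigma<8\kappa$, then both points lie in $J_k$, and the common part in (5.3) cancels. This gives

$$|\Pi_kh(t)-\Pi_kh(t')|\le2(1-\delta)+\tfrac12\beta\Sigma+2\beta\kappa=2-\delta+\tfrac12\beta\Sigma.$$

In both cases the bound is at most $\gamma(2+\beta\Sigma)$, for a constant $\gamma<1$. Taking $d=\sup\big(\Pi_kh-\gamma(1+\beta V_k)\big)$, we obtain

$$|\Pi_kh-d|\le\gamma(1+\beta V_k).$$

By (2.7), $D_4\le CV_4$. Induction now gives constants $d_k$, with $d_4=0$, such that $|D_k-d_k|\le C\gamma^kV_k$.

Apply $\Pi_{k+1}$ to this inequality and evaluate at a point where $V_{k+1}\le C$. This shows that $|d_{k+1}-d_k|\le C\gamma^k$. Thus $d_k$ converges to a limit $d(s)$ with $|d(s)|\le C$, and

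$$|\dot p_k(t)-d(s)p_k'(t)|\le C\gamma^ke^{t-m_{k,s}}. \tag{5.4}$$

*Step 3: integration over $s$.* From now on $m_k$ means $m_{k,0}$. By (2.6) and Lemma 3.1(ii), $m_k-C\le m_{k,s}\le m_k$.

The function $d$ is measurable, since by (5.4) it is the limit of $\int\dot p_k/\int p_k'$, with both integrals taken over $[m_k-M,m_k+M]$ for a large fixed $M$. Also, for $k\ge4$,

$$p_k'(t)=\lambda\Big(\mathbb E\,\Psi\big(p_k(t-\xi'),p_{k-1}(t-\xi')\big)-p_k(t)\Big)$$

is jointly continuous in $(s,t)$. We may therefore apply the chain rule to the Lipschitz function $s\mapsto p_{k,s}\big(t-\int_0^sd\big)$. Its derivative is bounded by (5.4).

Put $v=\int_0^1d(s)\,ds$. Integrating over $s$ and using (2.6), we find for the unmarked process that

$$|p_{k-1}(t-v)-p_k(t)|\le C\gamma^ke^{t-m_k}. \tag{5.5}$$

Multiply by $e^{-t}$ and take suprema. By (3.1), this gives $m_k-m_{k-1}=v+O(\gamma^k)$, so $m_k=kv+O(1)$.

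Now (5.5) shows that $p_k(kv+x)$ converges to a function $\varphi(x)$, with the error in (2.5). The second bound in (2.5) is Lemma 3.1(iii). The limit is a distribution function by Lemma 3.1, and it is Lipschitz by (4.1).

Finally, a tree of order $k$ has at least $2^{k-1}$ vertices. Hence $p_k(t)\le C2^{-k}e^t$, and so $v\ge\log2$. ∎

Passing to the limit in (2.4), by (2.3) and (2.5), we obtain

$$\varphi(x)=\mathbb E\,\Psi\big(\varphi(x-\xi),\,\varphi(x+v-\xi)\big). \tag{5.6}$$

By (A1), $\varphi$ is the distribution function of $\zeta$ plus an independent variable. Thus $(\varphi(\cdot+v),\varphi)$ is admissible. In particular $\varphi<1$ everywhere, and $\varphi$ is strictly increasing where it is positive.

## 6 Convergence in probability

*Proof of Theorem 2.1(ii).* Put $I_k(x)=\mathbf 1\{\tau_k\le kv+x\}$. We first construct a weak limit of these indicators and then show that it is itself an indicator.

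*Step 1: a weak limit.* Let $\mathcal G_j$ be generated by the reproduction sequences in the first $j$ generations, with $\mathcal G_0$ trivial. Put

$$\Delta_{j,k}(x)=\mathbb E\big|\mathbb E[I_{k+1}(x)-I_k(x)\mid\mathcal G_j]\big|.$$

The recursion (2.4) also holds conditionally, with $\mathcal G_{j+1}$ on the left and the first $j$ generations of each child's subtree on the right. By (2.3),

$$\Delta_{j+1,k}(x)\le\mathbb E\sum_i\big(\Delta_{j,k}(x-\xi_i)+\Delta_{j,k-1}(x+v-\xi_i)\big).$$

Starting from (2.5), induction gives $\Delta_{j,k}(x)\le C_j\gamma^ke^x$ for $k>j$. Hence $\mathbb E[I_k(x)\mid\mathcal G_j]$ converges in $L^1$ as $k\to\infty$, for each $j$.

These limits form a bounded martingale in $j$. Its limit $\Phi(x)$ is the weak $L^2$ limit of $I_k(x)$, and $\mathbb E\Phi(x)=\varphi(x)$. We choose a version of $\Phi$ that is nondecreasing and right-continuous.

Let $\Phi_i$ be the corresponding function for the subtree of child $i$. Taking both limits in the conditional recursion, by (2.3) and dominated convergence, gives

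$$\Phi(x)=\Psi(a,b),\qquad a_i=\Phi_i(x-\xi_i),\quad b_i=\Phi_i(x+v-\xi_i). \tag{6.1}$$

Define

$$H(x)=\mathbb E\big[\Phi(x)(1-\Phi(x))\big],\qquad g(x)=\mathbb E\big[(\Phi(x)-\Phi(x-v))(1-\Phi(x))\big].$$

We shall prove that $H=0$.

*Step 2: a strict Efron–Stein inequality.* Given the whole branching process, construct the variables $O_i$ and $Y$ of Section 2.2 from the sequences in (6.1). Then $H(x)$ is the expected conditional variance of $Y$.

Work conditionally, and let $Y=\sum_EY_E$ be the Hoeffding decomposition over finite sets $E$ of children. Let $\operatorname{Var}_i$ denote variance in $O_i$ alone. Then

$$\sum_i\mathbb E\operatorname{Var}_iY-\operatorname{Var}Y=\sum_{E\ne\emptyset}(|E|-1)\,\mathbb EY_E^2\ge\sum_{E\supseteq\{1,2\}}\mathbb EY_E^2. \tag{6.2}$$

The last sum is one quarter of the mean square of the mixed difference of $Y$ obtained by resampling $O_1$ and $O_2$. That difference equals 1 if $O_1=O_2=1$, both resampled values are 0, and all other $O_l$ are 0. Also

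$$\mathbb E\operatorname{Var}_iY=a_i(1-a_i)\frac{\partial\Psi}{\partial a_i}+b_i(1-b_i)\frac{\partial\Psi}{\partial b_i}.$$

Now average over the branching process. Given $\xi$, the $\Phi_i$ are independent. With $A$ and $B$ belonging to the pair $(\varphi(\cdot+v),\varphi)$, we obtain

$$H\le AH+B[H(\cdot+v)]-\tfrac14\ell,$$

where

$$\ell(x)=\mathbb E\Big[g(x+v-\xi_1)\,g(x+v-\xi_2)\prod_{l\ge3}\big(1-\varphi(x+v-\xi_l)\big)^2\Big].$$

Here squaring the factors in the product only weakens the inequality. Since $H\le\varphi\le C\mathbf e^2$, we have $A^jH\to0$. Iteration therefore gives

$$H\le K[H(\cdot+v)]-\tfrac14\ell. \tag{6.3}$$

*Step 3: positivity of $\ell$.* Suppose that $H$ is not identically zero. Since $H(x)\le\sum_{j\ge0}g(x-jv)$, there is a point $y$ with $g(y)>0$. The function $g$ is continuous, because $\mathbb E|\Phi(x)-\Phi(x')|=|\varphi(x)-\varphi(x')|$.

By (6.1), applied at $x$ and at $x-v$,

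$$\Phi(x)-\Phi(x-v)\ge(b_1-a_1)(b_2-a_2)\prod_{l\ge3}(1-b_l),\qquad1-\Phi(x)\ge\prod_l(1-b_l).$$

For the first inequality, note that the event $O_1=O_2=1$, $O_l=0$ for $l\ge3$, contributes to $\Phi(x)$, whereas under the monotone coupling the event defining $\Phi(x-v)$ requires some $O_i=2$. Multiplying the two inequalities and using Jensen's inequality gives $g\ge\ell$.

The product in the definition of $\ell$ is positive almost surely, because $\varphi<1$ and $\sum_l\varphi(x+v-\xi_l)<\infty$. By (A2) and continuity, $g(y)>0$ thus implies $\ell(y-v)>0$, and hence $g(y-v)>0$. Repeating the argument gives $\ell(y-jv)>0$ for all $j\ge1$.

By (A1), $e^{\lambda x}\ell(x)$ is nondecreasing. So $\ell$ is bounded below by a positive constant on every compact set. Since $\ell\le g\le\varphi$, it also follows that $\varphi'>0$ everywhere.

*Step 4: a contradiction.* Define on $\mathbb R$

$$\Pi h=\frac{K[(h\varphi')(\cdot+v)]}{\varphi'},\qquad V=\frac{\mathbf e}{\varphi'},\qquad D=\frac H{\varphi'}.$$

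By Lemma 4.1, $\Pi$ is a Markov kernel, $\Pi V\le V/2+\kappa$ for some $\kappa$, and $J=\{V\le8\kappa\}$ is bounded. Moreover $0\le D\le CV$.

By (6.3) and Step 3, $D\le\Pi D-c\mathbf 1_J$. Hence

$$0\le D\le\Pi^nD-c\sum_{j<n}\Pi^j\mathbf 1_J.$$

On the other hand, $\Pi^jV\le2^{-j}V+2\kappa$. At any fixed point, $\Pi^nD$ therefore stays bounded, while Markov's inequality gives $\liminf_j\Pi^j\mathbf 1_J\ge3/4$. The right side tends to $-\infty$, which is impossible.

Thus $H=0$, and $\Phi(x)=\mathbf 1\{X\le x\}$ for a random variable $X$ with distribution function $\varphi$. Weak convergence now gives

$$\mathbb E|I_k(x)-\Phi(x)|=\mathbb EI_k(x)+\varphi(x)-2\,\mathbb E[I_k(x)\Phi(x)]\to0$$

for every $x$. Hence $\tau_k-kv\to X$ in probability. ∎

## 7 Proofs of Theorems 1.2 and 1.3

Put $R=e^v$. If $t_n$ is the first time that $|T(t)|\ge n$, then (F1) gives, almost surely,

$$t_n=\log(n/W)+o(1),\qquad|T_n|/n\to1. \tag{7.1}$$

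*Proof of Theorem 1.2.* By (1.1), (F3) and (7.1), the limit $\nu_k$ exists and equals

$$\nu_k=\int_{\mathbb R}e^{-t}\Big(p_k(t)-1+\mathbb E\prod_i\big(1-p_k(t-\xi_i)\big)\Big)\,dt.$$

Substitute $t=kv+x$, and let $c$ be the same integral with $\varphi$ in place of $p_k$. Using $\mathbb E\Xi=1$ and (2.5), we get

$$|R^k\nu_k-c|\le2\int e^{-x}|p_k(kv+x)-\varphi(x)|\,dx\le C\int\min(\gamma^k,e^{-|x|})\,dx\le Ck\gamma^k.$$

After a slight increase of $\gamma$, this is the required error term.

To see that $c>0$, note that $\int e^{-x}\varphi(x)\,dx=\int e^{-x}\,\mathbb E\sum_i\varphi(x-\xi_i)\,dx$. For $a_i\in[0,1]$ we have $\sum a_i-1+\prod(1-a_i)\ge a_1a_2$. Therefore

$$c\ge\int e^{-x}\,\mathbb E\big[\varphi(x-\xi_1)\varphi(x-\xi_2)\big]\,dx>0.$$

It remains to show that $R>2$. At least two streams of order $k$ end at each source of order $k+1$. At least one further stream of order $k$ ends at each vertex that has both a child of order $k$ and a child of order at least $k+1$. By (F3) and Fatou's lemma,

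$$c\Big(1-\frac2R\Big)\ge\int e^{-x}\,\mathbb E\Big[\big(\varphi(x-\xi_1)-\varphi(x-v-\xi_1)\big)\varphi(x-v-\xi_2)\Big]dx.$$

The right side is positive, since $\varphi$ is strictly increasing where it is positive. ∎

*Proof of Theorem 1.3.* Put $Z=We^X$. We first show that $Z$ has no atoms.

Let $X_i$ be the variable $X$ for the subtree of child $i$. Since $\mathbb E\sum_i\varphi(x-\xi_i)<\infty$, only finitely many of the values $\xi_i+X_i$ lie below any given bound. By (6.1), almost surely $X=\xi_i+X_i-jv$ for some $i$ and some $j\in\{0,1\}$. Thus $Z$ equals one of the countably many variables

$$e^{\xi_i+X_i-jv}\sum_le^{-\xi_l}W_l.$$

For each of these, choose $l\in\{1,2\}$ with $l\ne i$, and condition on $\xi$ and on all subtrees other than that of child $l$. By (A1), $W_l$ is $e^{-\zeta}$ times an independent positive variable, so it has no atoms. Hence none of the displayed variables has an atom, and neither does $Z$.

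Now $S(T_n)\ge k$ if and only if $\tau_k\le t_n$. By (7.1) and Theorem 2.1(ii), as $n,k\to\infty$,

$$t_n-\tau_k=\log(n/Z)-k\log R+o_{\mathbb P}(1).$$

The distribution function of $\log Z$ is uniformly continuous. So the events $\{S(T_n)\ge k\}$ and $\{\log_R(n/Z)\ge k\}$ differ on a set of probability $o(1)$.

Apply this to the boundedly many $k$ with $|k-\log_Rn|\le M$, and then let $M\to\infty$. This proves (1.3). ∎

## 8 Applications

### 8.1 Moments for binary search trees and random recursive trees

We use the following results from [10, Theorems 3.4, 3.9, 3.15 and 3.20]. Let $T_n$ be $\mathcal T_n$ or $\Lambda_n$, let $f$ be a function of trees, and put $F(T)=\sum_uf(T_u)$. Write $\mu_j=\mathbb Ef(T_j)$ and $\sigma_j^2=\operatorname{Var}f(T_j)$. Then

$$\mathbb EF(\mathcal T_n)=\mu_n+\sum_{j<n}\frac{2(n+1)\mu_j}{(j+1)(j+2)},\qquad\mathbb EF(\Lambda_n)=\mu_n+\sum_{j<n}\frac{n\mu_j}{j(j+1)}. \tag{8.1}$$

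Moreover, with a universal constant $C$,

$$\operatorname{Var}F(T_n)\le Cn\Big(\Big(\sum_j\frac{\sigma_j}{j^{3/2}}\Big)^2+\sup_j\frac{\sigma_j^2}j+\sum_j\frac{\mu_j^2}{j^2}\Big). \tag{8.2}$$

*Proof of Theorem 1.5.* We first prove the tail bounds

$$\mathbb P(S(T_n)\ge k)\le C(nR^{-k})^2,\qquad\mathbb P(S(T_n)<k)\le CR^k/n. \tag{8.3}$$

By Example 1.1 we may replace the binary search tree by the Yule tree. Let $G_t$ be the number of leaves of the Yule tree, or the number of vertices of the recursive tree, at time $t$. In both cases $G_t$ is geometric with mean $e^t$, and it is independent of the sequence of shapes through which the tree passes.

From time $r$ onwards, the tree contains $G_r$ independent new copies of the process. Choose $x_1$ so that $p_k(kv+x_1)\ge1/2$ for all $k$. Then

$$1-p_k(kv+x_1+r)\le\mathbb E\,2^{-G_r}\le e^{-r}.$$

At $t=\log n$, both $\mathbb P(G_t\ge n)$ and $\mathbb P(G_t\le n)$ are at least $1/e$. Independence and monotonicity of the order bound the two probabilities in (8.3) by $e\,p_k(t)$ and $e(1-p_k(t))$. Now (2.5) and the last display give (8.3).

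Let $f$ be the indicator that the root is a source of order $k$. The formula for the mean in (1.4) follows from (8.1), since $0\le\mu_j\le1$. By (8.3),

$$\sigma_j^2\le\mu_j\le\min\big(1,C(jR^{-k})^2\big). \tag{8.4}$$

Each of the three terms in (8.2) is therefore $O(R^{-k})$, which proves (1.4).

Finally, (8.3) shows that $S(T_n)-\log_Rn$ has uniformly exponential tails. By Theorem 1.3, $\log Z$ has exponential tails too. Hence $S(T_n)-\lfloor\log_R(n/Z)\rfloor\to0$ in $L^2$. This gives (1.5) with

$$\psi_1(y)=\mathbb E\lfloor y-\log_RZ\rfloor-y,\qquad\psi_2(y)=\operatorname{Var}\lfloor y-\log_RZ\rfloor.$$

These functions are continuous because $Z$ has no atoms. ∎

### 8.2 Normal limit laws for the stream counts

*Proof of Theorem 1.6.* Write $Q=R^k$. We begin with a lower bound for the variance.

There is an interval $J$ of integers, with $|J|\ge cQ$ and largest element $j_1\le CQ$, such that

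$$\mathbb P(S(\mathcal T_j)=k)\ge c,\qquad\mathbb P(S(\mathcal T_j)>k)\ge c,\qquad j\in J. \tag{8.5}$$

For large $k$, choose $y$ with $0<\mathbb P(Z\le y)<\mathbb P(Z\le Ry)$, and use Theorem 1.3 for the sizes $j$ with $j/(RQ)$ close to $y$. For the finitely many remaining $k$, take $J=\{2^{k+1}-1\}$.

Consider the maximal fringe trees of $\mathcal T_n$ of size at most $j_1$. Given their sizes and the part of the tree above them, they are independent random binary search trees. A fringe tree of size $m>j_1$ has on average $2|J|/m$ principal subtrees with size in $J$. Summing over $j_1<m\le2j_1$ with (8.1), we see that the expected number of maximal fringe trees with size in $J$ is at least $cn/Q$.

Condition further on which of the maximal trees have both size in $J$ and order at least $k$, and on the shapes of all the others. No proper ancestor of a tree of order at least $k$ is a source of order $k$. So $N_k(\mathcal T_n)$ is now a constant plus the sum of the independent values of $N_k$ on the selected trees.

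Such a value is 1 when the order is $k$, and at least 2 when the order is larger. By (8.5), each has conditional variance at least $c$. Taking expectations and using (8.5) again gives

$$\operatorname{Var}N_k(\mathcal T_n)\ge cn/Q. \tag{8.6}$$

Next let $N_k^M$ count only those sources of order $k$ whose fringe trees have size in $[Q/M,MQ]$. By (8.2) and (8.4),

$$\operatorname{Var}(N_k-N_k^M)\le Cn/(MQ). \tag{8.7}$$

In Devroye's representation [4], the keys $1,\dots,n$ are inserted in the order of independent uniform time stamps, and each fringe tree occupies an interval of keys. Whether an interval forms a fringe tree, and its shape if it does, depend only on the stamps of that interval and of its two neighbouring keys.

Divide the keys into blocks of length $\lceil MQ\rceil+2$. Assign each tree counted by $N_k^M$ to the block containing its smallest key. The counted trees are disjoint, so each block total is $O(M^2)$. The totals have a dependency graph of bounded degree, and there are $O(n/Q)$ of them.

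For fixed large $M$, (8.6) and (8.7) give $\operatorname{Var}N_k^M\ge cn/Q\to\infty$. The central limit theorem for bounded variables with a dependency graph of bounded degree [10, Lemma 5.1] applies to $N_k^M$. Letting $M\to\infty$ and using (8.6) and (8.7) transfers the normal limit to $N_k$. ∎

### 8.3 Kingman's coalescent

For the Yule tree, (5.6) becomes

$$\varphi'(x)=\varphi(x)-2\varphi(x)\varphi(x+v)+\varphi(x+v)^2,\qquad R=e^v.$$

Theorem 2.1 also describes how streams of different orders meet. For $i<j$, let $\nu_{i,j}$ be the limiting proportion of vertices whose two children have orders $i$ and $j$. The ratios $\nu_{i,j}/\nu_j$ are the Tokunaga side-branching coefficients [18, 21].

With $\pi_j=p_j-p_{j+1}$, fact (F3) gives

$$\nu_{i,j}=\int e^{-t}\pi_i(t)\pi_j(t)\,dt,\qquad\nu_j=\tfrac12\int e^{-t}\pi_{j-1}(t)^2\,dt.$$

Put $\pi(x)=\varphi(x)-\varphi(x-v)$. By (2.5) and dominated convergence, for every $d\ge1$,

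$$\lim_{j\to\infty}\frac{\nu_{j-d,j}}{\nu_j}=\frac{2\int e^{-x}\pi(x)\pi(x+dv)\,dx}{\int e^{-x}\pi(x+v)^2\,dx}\in(0,\infty).$$

Thus the side-branching coefficients of Kingman's tree depend asymptotically only on the difference between the two orders.
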